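\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\begin{document}
\title{\textbf{The Maximal Brill-Noether Loci \\ of Pointed Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pic}{\mathrm{Pic}}

\section{Introduction}
\noindent Let $C$ be a smooth projective complex curve of genus $g$, let $p\in C$ and let $L\in \Pic^{g-1}(C)$. The orders at $p$ of the rational sections of $L$ which are regular away from $p$ form a sequence $s_1>s_2>\cdots$, and the numbers $s_i+i$ are the parts of a partition $\lambda(L,p)$. For any partition $\lambda$ we set, as in [Pf],
$$W^{\lambda}(C,p):=\{L\in \Pic^{g-1}(C):\lambda(L,p)\supseteq \lambda\},$$
and we consider the {\sl pointed Brill-Noether locus}
$$\M^{\lambda}_{g,1}:=\{[C,p]\in \M_{g,1}:W^{\lambda}(C,p)\neq \emptyset\}.$$
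These are the loci of curves having a $\mathfrak g^r_d$ with prescribed ramification at the marked point. Eisenbud and Harris proved that $|\lambda(L,p)|\leq g$ for all $L$ when $[C,p]$ is general (cf. [EH3]). We call $L$ {\sl exceptional} if $|\lambda(L,p)|>g$, and we denote by $\mathcal{S}_g\subseteq \M_{g,1}$ the locus of pointed curves carrying an exceptional line bundle, that is, the locus where the pointed Brill-Noether Theorem fails. The purpose of this paper is to find its irreducible components.
\newline
\indent Clearly $\mathcal{S}_g$ is the union of the loci $\M_{g,1}^{\lambda}$ with $|\lambda|=g+1$, and the question is which containments hold among them. Such a locus is nonempty exactly when $\lambda$ has at least two rows and at least two columns, in which case we call $\lambda$ {\sl admissible}. There are two evident sources of coincidences. Serre duality exchanges $\lambda$ with its conjugate $\lambda^*$, and all admissible {\sl hooks} $(a,1^b)$ give the divisor of Weierstrass points. For admissible partitions of the same size we therefore write $\lambda\sim \mu$ if $\mu\in \{\lambda,\lambda^*\}$ or if both are hooks. We show that there are no other containments, in any genus:
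\begin{thm}
Let $g\geq 3$ and let $\lambda$ be an admissible partition of $g+1$. Then $\M^{\lambda}_{g,1}$ is an irreducible divisor. If $\M_{g,1}^{\lambda}\subseteq \M_{g,1}^{\mu}$ for a partition $\mu$ with $|\mu|>g$, then $|\mu|=g+1$ and $\mu\sim \lambda$.
\end{thm}
If $P(n)$ is the number of partitions of $n$ and $Q(n)$ is the number of self-conjugate ones, it follows that $\mathcal{S}_g$ has exactly
$$\frac{P(g+1)+Q(g+1)}{2}-\Bigl[\frac{g}{2}\Bigr]$$
irreducible components. For $g=3,4,5,6,7$ this gives $2,2,4,5,9$, and for $g=23$ it gives $782$.
\newline
\indent As an application we determine all the exceptional line bundles at a general point of each component other than the Weierstrass divisor:
\begin{thm}
Let $\lambda$ be a partition of $g+1$ which is not a hook and let $[C,p]$ be a general point of $\M_{g,1}^{\lambda}$. Then there is a line bundle $L$ with $\lambda(L,p)=\lambda$ such that $L$ and $K_C\otimes L^{\vee}$ are the only exceptional line bundles on $(C,p)$. They are distinct unless $\lambda=(2,2)$, and the scheme $W^{\lambda}(C,p)$ is reduced.
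\end{thm}
\indent Let us compare this with what is known for the loci $\M^r_{g,d}\subseteq \M_g$ of unpointed curves. The Brill-Noether divisors were shown to be distinct, up to Serre duality, by Farkas for $g=23$ (cf. [Fa]) and by Choi, Kim and Kim in general (see [CKK], [CK]). Auel and Haburcak conjectured which of the loci $\M^r_{g,d}$ are maximal with respect to inclusion (cf. [AH]), and their conjecture, which excludes $g=7,8,9$, was proved by Auel, Haburcak and Knutsen using $K3$ surfaces (cf. [AHK]). In our language all these results concern rectangles. Theorem 1 solves the corresponding problem on $\M_{g,1}$, where partitions of every shape occur. For these, Eisenbud and Harris proved in [EH4] that $\M_{g,1}^{\lambda}$ has at most one divisorial component, and we use their theorem in an essential way. The associated divisor classes were computed by Farkas and Tarasca (cf. [FT]). They all lie in a single two-dimensional cone, and we do not use them.
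\newline
\indent We proceed by induction on the genus. When the marked point runs into an elliptic tail, the divisor $\M_{g,1}^{\lambda}$ breaks up into the divisors $\M_{g-1,1}^{\kappa}$, where $\kappa$ ranges over the partitions obtained by deleting one box from $\lambda$. This leads to a variant of the problem of reconstructing a partition from its subpartitions (cf. [PS]), in which each $\kappa$ is known only up to equivalence. For $g\geq 4$ the reconstruction fails only once, in genus $5$, and there we use a second degeneration. We do not treat containments among loci of higher codimension.

\section{Brill-Noether loci of pointed curves}
\noindent We begin with some basic properties of the partitions $\lambda(L,p)$. By definition $L\in W^{\lambda}(C,p)$ if and only if
\begin{equation}
h^0\bigl(C,L((i-\lambda_i)p)\bigr)\geq i\ \mbox{ for all } i\geq 1.
\end{equation}
These conditions are vacuous when $\lambda_i=0$, and they define $W^{\lambda}(C,p)$ as a determinantal scheme. By Riemann-Roch, an integer $s$ is an order at $p$ for $L$ precisely when $-s-1$ is not an order for $K_C\otimes L^{\vee}$. This says that
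$$\lambda(K_C\otimes L^{\vee},p)=\lambda(L,p)^*.$$
\indent Since $s_1\leq g-1$, the partition $\lambda(L,p)$ has at most $g$ columns, hence also at most $g$ rows. If $p$ is a Weierstrass point of a hyperelliptic curve, then $\lambda(\mathcal{O}_C((g-1)p),p)=(g,g-1,\ldots,1)$, which contains every admissible partition of $g+1$. Thus for $|\lambda|=g+1$ the locus $\M^{\lambda}_{g,1}$ is nonempty if and only if $\lambda$ is admissible.
\newline
\indent For an admissible hook $\lambda=(a,1^b)$ with $a+b=g+1$, one has $L\in W^{\lambda}(C,p)$ exactly when $L(-(a-1)p)$ and $K_C\otimes L^{\vee}(-bp)$ are both effective. Such an $L$ exists if and only if $K_C(-gp)$ is effective, so $\M_{g,1}^{\lambda}$ is the Weierstrass divisor.
\vskip 5pt
\indent We write all sequences in decreasing order, so a $\mathfrak g^r_d$ with vanishing orders $a_1>\cdots>a_{r+1}$ at a point has ramification sequence $\alpha_i=a_i-(r+1-i)$ there. Let $(M,V)$ be a $\mathfrak g^r_{g+r}$ with ramification $\alpha$ at a point $q$ of a smooth curve of genus $h$. If $L$ is the twist of $M$ by a multiple of $q$ which has degree $h-1$, then
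\begin{equation}
\lambda_i(L,q)\geq \alpha_i-(g-h)\ \mbox{ for } 1\leq i\leq r+1.
\end{equation}
Conversely, take $h=g$ and suppose $\lambda$ has at most $r+1$ rows. Every $L\in W^{\lambda}(C,p)$ gives a $\mathfrak g^r_{g+r}$ inside $|L((r+1)p)|$ with ramification at least $\lambda$ at $p$. If $\lambda(L,p)=\lambda$, then $L((r+1)p)$ is nonspecial, hence near this point the scheme of such linear series is isomorphic to $W^{\lambda}(C,p)$. Their adjusted Brill-Noether number is $g-|\lambda|$. In these terms the results of [EH3, Theorem 1.1] and [EH4, Theorem 1.2] read as follows:
\begin{prop}[Eisenbud-Harris]
Let $g\geq 3$. If $|\lambda|=g+1$, then $\M_{g,1}^{\lambda}$ is a proper closed subset of $\M_{g,1}$ with at most one component of codimension $1$. If $|\lambda|\geq g+2$, then all its components have codimension at least $2$.
\end{prop}
\indent We supplement this with two consequences of the positivity of Picard bundles. The second is a pointed version of a theorem of Steffen (cf. [St]).
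\begin{prop}
Let $g\geq 3$.
\begin{itemize}
\item[(i)] If $|\lambda(L,p)|\leq m$ for all $L\in \Pic^{g-1}(C)$, then equality holds for only finitely many $L$.
\item[(ii)] If $\lambda$ is an admissible partition of $g+1$, then $\M_{g,1}^{\lambda}$ is an irreducible divisor.
\end{itemize}
\end{prop}
{\sl Proof:} Let $B$ be an \'etale chart of the moduli stack of pointed curves, let $J\rightarrow B$ be the relative Picard variety of degree $g-1$, and let $\mathcal{L}$ be the Poincar\'e bundle which is trivial along the marked section. Fix $N\geq g+1$. We push forward $\mathcal{L}(Np)$ and $\mathcal{L}(Np)/\mathcal{L}(-gp)$ to obtain vector bundles $\mathcal{E}$ and $\mathcal{F}$ on $J$, of ranks $N$ and $N+g$, with a fibrewise injective map $\sigma:\mathcal{E}\rightarrow \mathcal{F}$. On each fibre of $J\rightarrow B$ the bundle $\mathcal{E}^{\vee}$ is ample (cf. [ACGH, VII.2]), while the filtration of $\mathcal{F}$ by order of vanishing has trivial graded pieces. Hence $\mathcal{H}:=\mathcal{H}om(\mathcal{E},\mathcal{F})$ is ample on each fibre.
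\newline
\indent (i) Otherwise some $W^{\mu}(C,p)$ with $|\mu|=m$ contains a complete curve $T$, and $\lambda(L,p)=\mu$ for all $L\in T$. The sections of maximal order $\mu_1-1$ at $p$ form a line subbundle of $\mathcal{E}_{|T}$ which maps isomorphically onto a graded piece of $\mathcal{F}_{|T}$. It is therefore trivial, which contradicts the ampleness of $\mathcal{E}^{\vee}$.
\newline
\indent (ii) Let $Z\subseteq B$ be the inverse image of $\M_{g,1}^{\lambda}$. By Prop.2.1 it is enough to show that $Z$ has dimension $3g-3$ at each of its points $b$. Suppose not. After shrinking $B$ around $b$ we have $\dim Z<3g-3$.
\newline
\indent The conditions (1) say that the image of $\sigma$ lies in a Schubert variety of codimension $|\lambda|$. Let $K\subseteq \mathcal{H}$ be the closure of the set of injective maps with this property. It is a locally trivial family of cones of codimension $g+1$, and $\sigma^{-1}(K)$ is proper over $B$ with image $Z$. The refined class $\sigma^![K]\in A_{3g-3}(\sigma^{-1}(K))$ pushes forward to zero, since $A_{3g-3}(Z)=0$. Choose a smooth locally closed curve $S\subseteq B$ which meets $Z$ only at $b$. Refined pull-backs commute with each other and with proper push-forward (cf. [Fu, Chapter 6]), so the zero-cycle $\sigma^![K_S]$ has degree $0$.
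\newline
\indent On the other hand this zero-cycle is the intersection of the zero section of $\mathcal{H}$ with the normal cone of $\sigma^{-1}(K_S)$ in $K_S$. The normal cone is nonempty, has pure dimension $\mathrm{rk}(\mathcal{H})$ and is supported over the projective variety $J_b$. By a theorem of Fulton and Lazarsfeld, such a cone in an ample bundle has strictly positive intersection with the zero section (cf. [FL], [Fu, Theorem 12.1]). This is a contradiction. \hfill $\Box$

\section{Limit linear series and elliptic tails}
\noindent Throughout this section $\lambda$ is an admissible partition of $g+1$ with exactly $r+1$ rows, and $d:=g+r$. For a ramification sequence $\beta$ we put $\beta^{\vee}_i:=g-\beta_{r+2-i}$. Recall from [EH2] that a limit $\mathfrak g^r_d$ on a curve $X$ of compact type consists of a $\mathfrak g^r_d$ on each component, called an {\sl aspect}, such that the two ramification sequences $\alpha$ and $\beta$ at every node satisfy $\alpha\geq \beta^{\vee}$. It is {\sl refined} if equality holds at every node. If $X$ has genus $g$ and $p\in X$ is a smooth point, a {\sl $\lambda$-series} on $(X,p)$ will be a limit $\mathfrak g^r_d$ with ramification at least $\lambda$ at $p$. Every stable pointed curve of compact type in the closure $\overline{\M}^{\lambda}_{g,1}$ of $\M_{g,1}^{\lambda}$ carries a $\lambda$-series.
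\newline
\indent For the converse we use the relative scheme of limit linear series (cf. [EH2, Theorem 3.3], see also [MO]). Assume that all $\lambda$-series on $(X,p)$ are refined, and let $B$ be a sufficiently small \'etale neighbourhood of $[X,p]$ in the stack of stable pointed curves. Then the $\lambda$-series on the curves parametrized by $B$ form a scheme $G$ which is proper over $B$, and every component of $G$ has dimension at least $\dim B-1$. Its fibre over $[X,p]$ is locally the product of the schemes of aspects with the given ramification at $p$ and at the nodes.
\begin{prop}
Let $(X,p)$ be a stable pointed curve of compact type and genus $g\geq 3$ carrying exactly $N$ different $\lambda$-series, where $0<N<\infty$. Assume that they are all refined and that a general pointed curve of the same topological type has no $\lambda$-series. Then $[X,p]\in \overline{\M}_{g,1}^{\lambda}$. If moreover the fibre of $G$ over $[X,p]$ is reduced, then for a general point of $\M_{g,1}^{\lambda}$ the scheme $W^{\lambda}$ consists of at most $N$ reduced points.
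\end{prop}
{\sl Proof:} After shrinking $B$ the map $G\rightarrow B$ is finite, so its image has a component of dimension at least $\dim B-1$ through $[X,p]$. This component does not contain the boundary stratum of $[X,p]$. Hence it is neither $B$ nor a boundary divisor, and its general point is a smooth curve. This proves the first claim. If the fibre over $[X,p]$ is reduced, we can shrink $B$ so that $G\rightarrow B$ is unramified and all its fibres have length at most $N$. The second claim follows, because $\M_{g,1}^{\lambda}$ is irreducible and at its general point every $L\in W^{\lambda}$ has partition exactly $\lambda$ (use Prop.2.1). \hfill $\Box$
\vskip 5pt
\indent A {\sl corner} of $\lambda$ is a box $x$ such that $\lambda-x$ is again a partition, and $\lambda-x$ is then called a {\sl minor} of $\lambda$. We fix an elliptic curve $(E,e)$. For $[C,q]\in \M_{g-1,1}$ we form the stable pointed curve
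$$X(C,q):=(C\cup_q R\cup_e E,\ p),$$
where $R\cong \mathbb P^1$ and $p,q,e\in R$ are distinct points.
\begin{prop}
If $X(C,q)$ has a $\lambda$-series, then $W^{\kappa}(C,q)\neq \emptyset$ for some minor $\kappa$ of $\lambda$. If $|\lambda(L,q)|\leq g$ for all $L\in \Pic^{g-2}(C)$, then all $\lambda$-series on $X(C,q)$ are refined, and the scheme they form is isomorphic to the disjoint union of the schemes $W^{\kappa}(C,q)$ over the minors $\kappa$ of $\lambda$.
\end{prop}
{\sl Proof:} On $E$ only the partitions $\emptyset$ and $(1)$ occur. By (2), the $E$-aspect of a $\lambda$-series has ramification at most $(g,g-1,\ldots,g-1)$ at $e$. The $R$-aspect therefore has ramification at least $(1^r,0)$ at $e$. We denote by $\beta$ its ramification at $q$, and by $\alpha$ that of the $C$-aspect.
\newline
\indent Schubert varieties defined by ramification conditions at distinct points of $\mathbb P^1$ meet in the expected dimension (cf. [EH1, Theorem 2.3]). It follows that the product of Schubert classes $\sigma_{\lambda}\cdot \sigma_{1^r}\cdot \sigma_{\beta}$ is nonzero. By Pieri's rule $\sigma_{\lambda}\cdot\sigma_{1^r}$ is obtained by adding a box to all rows of $\lambda$ but one, that is,
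\begin{equation}
\sigma_{\lambda}\cdot \sigma_{1^r}=\sum_{\kappa}\sigma_{\kappa+(1^{r+1})},
\end{equation}
where $\kappa$ runs over the minors of $\lambda$. (The term with $\kappa=(g)$, if present, is zero, and the corresponding $W^{\kappa}(C,q)$ is empty.) Hence for some minor $\kappa$ we have
\begin{equation}
\alpha\geq \beta^{\vee}\geq \kappa+(1^{r+1}).
\end{equation}
By (2), the $C$-aspect yields a line bundle $L\in W^{\kappa}(C,q)$.
\newline
\indent Now assume that no partition of size greater than $g=|\kappa|$ occurs on $(C,q)$. Then $\lambda(L,q)=\kappa$ and both inequalities in (4) are equalities. The Schubert conditions $\lambda$, $(1^r,0)$ and $\beta$ on $R$ then have intersection number $1$ by (3), so they meet in a single reduced point, which has no further ramification. This forces the $E$-aspect to have ramification exactly $(g,g-1,\ldots,g-1)$, and the series is refined.
\newline
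\indent After removing the base divisor $(g-1)e$, the scheme of possible $E$-aspects becomes $W^{(1)}(E,e)$, which is a reduced point. After removing the base point $q$, the scheme of possible $C$-aspects becomes $W^{\kappa}(C,q)$. Conversely, for each minor $\kappa$, any such choice of aspects is a $\lambda$-series. \hfill $\Box$
\vskip 5pt
\indent Let $g\geq 4$, let $\kappa$ be an admissible minor of $\lambda$, and let $[C,q]$ be a general point of the divisor $\M^{\kappa}_{g-1,1}$. By Prop.2.1 no partition of size greater than $g$ occurs on $(C,q)$. By Prop.3.2 and Prop.2.2(i), the $\lambda$-series on $X(C,q)$ are refined and form a finite nonempty set. For a general point of $\M_{g-1,1}$ there are none, whatever the choice of $E$. Thus Prop.3.1 applies, and
\begin{equation}
[X(C,q)]\in \overline{\M}^{\lambda}_{g,1}\ \mbox{ for a general }[C,q]\in \M_{g-1,1}^{\kappa}.
\end{equation}
\indent One pair of divisors requires a different degeneration.
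\begin{prop}
The divisors $\M_{5,1}^{(4,2)}$ and $\M_{5,1}^{(3,2,1)}$ are distinct.
\end{prop}
{\sl Proof:} Let $X=C\cup_q E$, where $[C,q]\in \M_{4,1}$ is general, $E$ is elliptic and $p\in E-\{q\}$. Consider a $\lambda$-series on $(X,p)$, where $|\lambda|=6$. Put $a_i=\lambda_i+r+1-i$ and let $c_1>\cdots>c_{r+1}$ be the vanishing orders of the $C$-aspect at $q$. The $E$-aspect contains an $i$-dimensional space of sections vanishing on $a_ip$, and an $(r+2-i)$-dimensional space of sections vanishing on $(d-c_i)q$. Some nonzero section lies in both, hence $c_i\geq a_i$, and if equality holds its divisor is $a_ip+(d-a_i)q$. By (2) and the generality of $(C,q)$ we have
$$4\geq \sum_{i=1}^{r+1}(\lambda_i+c_i-a_i-1),$$
so equality holds for at least two indices $i\neq j$. For these we get that $(a_i-a_j)(p-q)$ is linearly equivalent to zero. In particular there is no $\lambda$-series when $p$ is general.
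\newline
\indent Now take $p-q$ of order $3$. For $\lambda=(3,2,1)$ we have $a=(5,3,1)$, so there is no $\lambda$-series and $[X,p]\notin \overline{\M}_{5,1}^{(3,2,1)}$. For $\lambda=(4,2)$ we must have $c=a=(5,2)$. The $E$-aspect is the pencil spanned by $5p+q$ and $2p+4q$, the series is refined, and the $C$-aspect is given by an arbitrary point of $W^{(3,1)}(C,q)$. This set is finite by Prop.2.2(i), and it contains $\mathcal{O}_C(2q+x)$ for any point $x$ of the divisor in $|K_C(-3q)|$. By Prop.3.1 we conclude that $[X,p]\in \overline{\M}_{5,1}^{(4,2)}$. \hfill $\Box$

\section{The components of $\mathcal{S}_g$}
\noindent For an admissible partition $\lambda$ we denote by $\partial \lambda$ the set of equivalence classes of its admissible minors. We identify a partition with the formal sum of its boxes, and for a box $x=(i,j)$ we write $x^*=(j,i)$. The following observations will be used several times.
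\begin{itemize}
\item[(a)] Two distinct partitions of $n$ have at most one common minor, namely their intersection.
\item[(b)] If $\lambda\neq \lambda^*$, then two different minors of $\lambda$ are never conjugate, and at most one minor is self-conjugate. Indeed, if $\kappa$ and $\kappa^*$ are minors of $\lambda$, then both equal $\lambda\cap \lambda^*$ by (a).
\item[(c)] Let $\lambda$ be a partition of $n\geq 5$ which is not a hook. All its minors are admissible, at least one is not a hook, and at most one is a hook. A hook occurs exactly when the box $(2,2)$ is a corner, that is, when $\lambda=[a,b]:=(a,2,1^{b-2})$ with $a,b\geq 2$ and $a+b=n$.
\end{itemize}
\begin{prop}
Let $\lambda\not\sim \mu$ be admissible partitions of $n\geq 5$ with $\partial \lambda=\partial \mu$. Then $n=6$ and, up to conjugation, $\{\lambda,\mu\}=\{(4,2),(3,2,1)\}$.
\end{prop}
{\sl Proof:} All minors of a hook are hooks, so by (c) neither $\lambda$ nor $\mu$ is a hook.
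\newline
\indent Suppose first that $\partial\lambda$ contains the class of hooks. Up to conjugation both partitions have the form $[a,b]$ with $a\geq b$. The remaining minors of $[a,b]$ are $[a-1,b]$ and, when $b\geq 3$, also $[a,b-1]$. We label the class of $[u,v]$ by $\min(u,v)$. The set of labels of these minors is $\{2\}$ if $b=2$, it is $\{b-1,b\}$ if $3\leq b<a$, and it is $\{b-1\}$ if $b=a$. For fixed $n$ the only coincidence is between $[4,2]=(4,2)$ and $[3,3]=(3,2,1)$.
\newline
\indent From now on no minor of $\lambda$ or $\mu$ is a hook, and we seek a contradiction. Each minor of $\lambda$ is a minor of $\mu$ or of $\mu^*$, so by (a) the partition $\lambda$ has at most two corners. The same holds for $\mu$. They cannot both be rectangles, since the minor of an admissible rectangle has the same number of rows and of columns as the rectangle itself. We may thus assume that $\lambda$ has two corners $x\neq u$, and that
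$$\mu=\lambda-x+y,\qquad \mu^*=\lambda-u+v$$
for some boxes $y,v\notin \lambda$. Comparing the second equality with the conjugate of the first gives
\begin{equation}
\lambda-\lambda^*=u-v-x^*+y^*.
\end{equation}
Adding (6) to its conjugate we find
\begin{equation}
x+x^*+v+v^*=u+u^*+y+y^*.
\end{equation}
Since $x\neq u$ and $x\neq y$, either $u=x^*$ or $y=x^*$. In the former case $v\in \{y,y^*\}$ by (7), and in the latter $v=u^*$. This leaves three possibilities.
\vskip 5pt
\indent \textbf{i)} Assume $u=x^*$ and $v=y\neq y^*$. Then $\lambda-\lambda^*=y^*-y$, so $\lambda-y^*=\lambda\cap \lambda^*$ is a partition. Thus $y^*$ is one of the corners $x,x^*$ of $\lambda$, and then $y\in \lambda$, a contradiction.
\vskip 5pt
\indent \textbf{ii)} Assume $u=x^*$ and $v=y^*$. Then $\lambda=\lambda^*$ and $\partial \lambda$ has a single element. We have $\mu\neq \mu^*$, as only the second contains $x$, so by (b) the partition $\mu$ is a rectangle which is not a square. Exchanging $\mu$ and $\mu^*$ if necessary, we can assume that $\mu$ has $a$ rows and $b$ columns with $2\leq a<b$. Since $\lambda=\mu-y+x$ is self-conjugate, we need $b=a+1$ and $x=(a+1,1)$. The last row of $\lambda$ then has one box and its last column has $a-1$ boxes, hence $a=2$. But then $\lambda=(3,2,1)$, which has three corners.
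\vskip 5pt
\indent \textbf{iii)} Assume $y=x^*$ and $v=u^*$. By (6) the partition $\nu:=\lambda-x-u$ is self-conjugate. The four boxes $x,u,x^*,u^*$ are distinct and each of them can be added to $\nu$. The partitions $\lambda=\nu+x+u$ and $\mu=\nu+x^*+u$ have no corners other than the two added boxes. Consequently each corner of $\nu$ shares a side either with $u$, or with both $x$ and $x^*$.
\newline
\indent Along the rim of $\nu$ the addable boxes $z_0,\ldots,z_k$ alternate with the corners $c_1,\ldots,c_k$. Here $k\geq 3$ and $z_i^*=z_{k-i}$, and $z_i$ can share a side only with the corners $c_i$ and $c_{i+1}$. So $u$ is adjacent to at most two corners, while $x$ and $x^*$ have at most one adjacent corner in common. It follows that $k=3$ and that both bounds are attained. The first gives $\{u,u^*\}=\{z_1,z_2\}$. Then $\{x,x^*\}=\{z_0,z_3\}$, and these boxes have no adjacent corner in common, a contradiction. \hfill $\Box$
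\vskip 8pt
\noindent {\bf Theorem 1} {\sl Let $g\geq 3$ and let $\lambda$ be an admissible partition of $g+1$. Then $\M^{\lambda}_{g,1}$ is an irreducible divisor. If $\M_{g,1}^{\lambda}\subseteq \M_{g,1}^{\mu}$ for a partition $\mu$ with $|\mu|>g$, then $|\mu|=g+1$ and $\mu\sim \lambda$.}
\vskip 8pt
\noindent {\sl Proof:} The first statement is Prop.2.2(ii). Given a containment, Prop.2.1 shows that $|\mu|=g+1$. As $\M_{g,1}^{\mu}$ is nonempty, $\mu$ is admissible, so the two loci are irreducible divisors and coincide. We prove by induction on $g$ that this implies $\lambda\sim \mu$.
\newline
\indent For $g=3$ there are two classes, that of the hooks and that of $(2,2)$. They give the Weierstrass divisor and the divisor of pointed hyperelliptic curves, which are different.
\newline
\indent Let $g\geq 4$. Take an admissible minor $\kappa$ of $\lambda$ and a general point $[C,q]\in \M_{g-1,1}^{\kappa}$. By (5) the curve $X(C,q)$ lies in $\overline{\M}^{\lambda}_{g,1}=\overline{\M}^{\mu}_{g,1}$, so it carries a $\mu$-series. By Prop.3.2 we have $[C,q]\in \M_{g-1,1}^{\kappa'}$ for a minor $\kappa'$ of $\mu$. Since $\M_{g-1,1}^{\kappa}$ is irreducible, it is contained in one of these finitely many loci $\M_{g-1,1}^{\kappa'}$, and by induction $\kappa\sim \kappa'$. This proves that $\partial\lambda\subseteq \partial \mu$, and by symmetry $\partial \lambda=\partial \mu$. The exception in Prop.4.1 is ruled out by Prop.3.3, hence $\lambda\sim \mu$. \hfill $\Box$
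\vskip 5pt
\noindent \textbf{Remark:} Up to conjugation there are $(P(g+1)+Q(g+1))/2$ partitions of $g+1$. Among them $[g/2]+1$ are hooks, counting the single row, and together these contribute one divisor. This gives the number of components stated in the Introduction.

\section{The general point of a Brill-Noether divisor}
\noindent Now that the divisors are known to be distinct, we can count the $\lambda$-series on the curves $X(C,q)$ exactly. For a partition $\lambda$ which is not a hook, we set $\epsilon(\lambda)=2$ if $\lambda=\lambda^*\neq (2,2)$, and $\epsilon(\lambda)=1$ otherwise.
\vskip 5pt
\noindent {\sl Proof of Theorem 2:} By Theorem 1, every exceptional line bundle at a general point of $\M_{g,1}^{\lambda}$ has partition $\lambda$ or $\lambda^*$. In view of Serre duality it suffices to prove the following statement: at a general point of $\M_{g,1}^{\lambda}$ the scheme $W^{\lambda}$ consists of $\epsilon(\lambda)$ reduced points, and it contains no theta characteristic unless $\lambda=(2,2)$.
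\newline
\indent We use induction on $g$. For $g=3$ we have $\lambda=(2,2)$, and $W^{\lambda}$ is a nonempty subscheme of the scheme $W^1_2$ of a hyperelliptic curve. The latter is a single point, reduced because the Petri map of the $\mathfrak g^1_2$ is surjective.
\newline
\indent Let $g\geq 4$, let $\kappa$ be a minor of $\lambda$ which is not a hook, and let $[C,q]\in \M^{\kappa}_{g-1,1}$ be general. By Theorem 1, the only minors of $\lambda$ which contribute in Prop.3.2 are those equal to $\kappa$ or $\kappa^*$. Let $m$ be their number. By induction the $\lambda$-series on $X(C,q)$ form a reduced scheme of length $m\,\epsilon(\kappa)$. We claim that $\kappa$ can be chosen so that
\begin{equation}
m\,\epsilon(\kappa)=\epsilon(\lambda).
\end{equation}
\indent Suppose $\lambda\neq \lambda^*$. By (b) we always have $m=1$, so we need a minor with $\epsilon(\kappa)=1$ which is not a hook. If $\lambda$ has two minors which are not hooks, one of them will do by (b). Otherwise, by (c), either $\lambda$ is a rectangle which is not a square, or $\lambda=(g-1,2)$ up to conjugation. In the first case we take its only minor, and in the second we take $\kappa=(g-2,2)$.
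\newline
\indent Suppose $\lambda=\lambda^*$. If $\lambda$ has a corner $x\neq x^*$ we take $\kappa=\lambda-x$, so that $m=2$ and $\epsilon(\kappa)=1$. Otherwise $\lambda$ is a square of side at least $3$, and its only minor has $m=1$ and $\epsilon(\kappa)=2$. This proves (8).
\newline
\indent By Prop.3.1, at a general point of $\M_{g,1}^{\lambda}$ the nonempty scheme $W^{\lambda}$ consists of at most $\epsilon(\lambda)$ reduced points. When $\lambda\neq \lambda^*$ we are done, since a theta characteristic has a self-conjugate partition. When $\lambda=\lambda^*$, assume that $W^{\lambda}$ contains a theta characteristic at the general point, and specialize to $X(C,q)$. The $C$-aspect of the limit yields an exceptional line bundle $L$ on $(C,q)$ with $L^{\otimes 2}\cong K_C(jq)$ for some $j$, and $j=0$ by degree. Since $\kappa\neq (2,2)$ in this case, this contradicts the induction hypothesis. Hence Serre duality acts on $W^{\lambda}$ without fixed points, and $W^{\lambda}$ has exactly two points. \hfill $\Box$
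\vskip 5pt
\noindent \textbf{Remark:} Suppose that $(r+1)(g-d+r)=g+1$, with both factors at least $2$. For the rectangle $\lambda$ with $r+1$ rows and $g-d+r$ columns, $\M_{g,1}^{\lambda}$ is the inverse image of the divisor $\M^r_{g,d}\subseteq \M_g$. Restricted to rectangles, Theorem 1 thus recovers the known distinctness of the Brill-Noether divisors in $\M_g$. For every other admissible partition $\lambda$ of $g+1$, it shows that the curve underlying a general point of $\M_{g,1}^{\lambda}$ has no linear series with negative Brill-Noether number.

{\footnotesize
\begin{thebibliography}{[ACGH]}
\bibitem[ACGH]{ACGH} E. Arbarello, \ M. Cornalba, \ P. Griffiths, \ J. Harris, \ {\em Geometry of algebraic curves I,} Grundlehren der Mathematischen Wissenschaften 267, Springer Verlag, 1985.
\bibitem[AH]{AH} A. Auel, \ R. Haburcak, \ {\em Maximal Brill-Noether loci via $K3$ surfaces,} arXiv:2206.04610.
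\bibitem[AHK]{AHK} A. Auel, \ R. Haburcak, \ A. L. Knutsen, \ {\em Distinguishing Brill-Noether loci,} arXiv:2406.19993.
\bibitem[CK]{CK} Y. Choi, \ S. Kim, \ {\em Linear series on a curve of compact type bridged by a chain of elliptic curves,} Indag. Math. 33(2022).
\bibitem[CKK]{CKK} Y. Choi, \ S. Kim, \ Y. R. Kim, \ {\em Remarks on Brill-Noether divisors and Hilbert schemes,} J. Pure Appl. Algebra 216(2012).
\bibitem[EH1]{EH1} D. Eisenbud, \ J. Harris, \ {\em Divisors on general curves and cuspidal rational curves,} Invent. Math. 74(1983), 371--418.
\bibitem[EH2]{EH2} D. Eisenbud, \ J. Harris, \ {\em Limit linear series: basic theory,} Invent. Math. 85(1986), 337--371.
\bibitem[EH3]{EH3} D. Eisenbud, \ J. Harris, \ {\em The Kodaira dimension of the moduli space of curves of genus $\geq 23$,} Invent. Math. 90(1987), 359--387.
\bibitem[EH4]{EH4} D. Eisenbud, \ J. Harris, \ {\em Irreducibility of some families of linear series with Brill-Noether number $-1$,} Ann. Sci. \'Ecole Norm. Sup. 22(1989), 33--53.
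\bibitem[Fa]{Fa} G. Farkas, \ {\em The geometry of the moduli space of curves of genus $23$,} Math. Ann. 318(2000), 43--65.
\bibitem[FT]{FT} G. Farkas, \ N. Tarasca, \ {\em Pointed Castelnuovo numbers,} Math. Res. Lett. 23(2016), 389--404.
\bibitem[Fu]{Fu} W. Fulton, \ {\em Intersection theory,} second edition, Springer Verlag, 1998.
\bibitem[FL]{FL} W. Fulton, \ R. Lazarsfeld, \ {\em Positive polynomials for ample vector bundles,} Ann. of Math. 118(1983), 35--60.
\bibitem[MO]{MO} J. Murray, \ B. Osserman, \ {\em Linked determinantal loci and limit linear series,} Proc. Amer. Math. Soc. 144(2016), 2399--2410.
\bibitem[Pf]{Pf} N. Pflueger, \ {\em Special divisors on marked chains of cycles,} J. Combin. Theory Ser. A 150(2017), 182--207.
\bibitem[PS]{PS} O. Pretzel, \ J. Siemons, \ {\em Reconstruction of partitions,} Electron. J. Combin. 11, no.2 (2005), Note 5.
\bibitem[St]{St} F. Steffen, \ {\em A generalized principal ideal theorem with an application to Brill-Noether theory,} Invent. Math. 132(1998), 73--89.
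\end{thebibliography}}
\end{document}
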